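\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmI}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\ca{\mathcal A} \def\cb{\mathcal B} \def\cc{\mathcal C}
\def\ci{\mathcal I} \def\cj{\mathcal J} \def\cs{\mathcal S}
\def\sn{\mathrm{sn}} \def\SN{\mathrm{SN}} \def\dSN{\mathbb S\mathrm N}
\def\Fr{\mathcal Fr} \def\Frs{\mathcal Fr^{\mathrm{sep}}} \def\Fra{\mathcal Fr^{\mathrm{all}}}
\def\Hom{\mathrm{Hom}} \def\End{\mathrm{End}} \def\id{\mathrm{id}}
\def\Cor{\mathrm{Cor}} \def\df{\mathrm F} \def\mc{\mathrm{mc}}
\def\surf{\varSigma} \def\grph{\varGamma} \def\tu{\mathbf 1} \def\ko{\Bbbk}
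\def\iso{\xrightarrow{~\cong~}}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
{\Large\bf Morita theory for string-net modular functors\\[6pt]
and universal correlators without separability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 12mm

\noindent{\sc Abstract}\\[3pt]
We give a necessary and sufficient criterion for a functor between pivotal bicategories to induce an equivalence of string-net theories. It applies to string nets that are admissible for an arbitrary ideal, and it needs neither finiteness nor semisimplicity. As a consequence, the universal correlator of Fuchs, Schweigert and Yang extends from $\Delta$-separable to arbitrary symmetric Frobenius algebras, and to the modular functors of logarithmic conformal field theory, and it remains an equivalence.
\\
We also classify the pointed pivotal bicategories that have the same modular functor as a given pivotal category. The modular functor turns out to be a complete Morita invariant of bicategories that are generated by their base point. An example shows that this hypothesis cannot be dropped.

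\newpage
\tableofcontents
\newpage

\section{Introduction}

The string-net construction turns a pivotal bicategory $\cb$ with a distinguished object $*$ into an open-closed modular functor \cite{FSY1}. Fuchs, Schweigert and Yang \cite{FSY2} have refined this modular functor to a symmetric monoidal double functor $\dSN_\cb$, which sends bordisms to profunctors and embeddings to functors. Two inputs are relevant to conformal field theory. A pivotal tensor category $\cc$, viewed as a bicategory with one object, accounts for conformal blocks. The bicategory $\Fr(\cc)$ of $\Delta$-separable symmetric Frobenius algebras in $\cc$ accounts for world sheets with defects. The main result of \cite{FSY2}, Theorem 5.11 there, states that the \emph{universal correlator}
\begin{equation}\label{eq:ucor}
\mathbb U\mathrm{Cor}_\cc:\quad \dSN_{\Fr(\cc)}\Longrightarrow\dSN_\cc
\end{equation}
is a monoidal vertical equivalence.

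Two features limit the scope of this result. First, $\Delta$-separability is built into the definition of \eqref{eq:ucorc}, which fills each region of a world sheet with a network of Frobenius lines.\label{eq:ucorc} Second, the conformal blocks of a logarithmic theory are not described by $\dSN_\cc$. They come from \emph{admissible} string nets, which are required to contain a projective edge \cite{CGP,MSWY}. In that setting the natural algebras are those of pivotal module categories. These are symmetric Frobenius algebras \cite{Sh}, but they need not be separable.

We therefore work with a pivotal bicategory $\cb$ together with an ideal $\cj$ of 1-morphisms. Such a pair has a modular functor $\dSN_{\cb,\cj}$, which for $\cj=\cb$ is $\dSN_\cb$. We answer three questions about it.

\medskip
\noindent{\bf Question 1:} Which functors between pivotal bicategories induce equivalences?
\medskip

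Call a pivotal functor $F\colon(\ca,\ci)\to(\cb,\cj)$ a \emph{Morita functor} if the functors $\ci(a,a')\to\cj(Fa,Fa')$ become equivalences after Cauchy completion and $F(\ci)$ generates the ideal $\cj$. The answer is Theorem \ref{thm:morita}:

\begin{thmI}
A pivotal functor induces isomorphisms of all string-net spaces and equivalences of all Cauchy-completed cylinder categories, for arbitrary colors at the ends of intervals, if and only if it is a Morita functor. In particular, a pointed Morita functor induces a monoidal vertical equivalence $\dSN_{\ca,\ci}\Rightarrow\dSN_{\cb,\cj}$.
\end{thmI}

The proof uses no networks of Frobenius lines. It rests on a description of every admissible string-net space as a colimit of ordinary string-net spaces of punctured surfaces (Proposition \ref{prop:windows}).

\medskip
\noindent{\bf Question 2:} Is separability needed for the equivalence \eqref{eq:ucor}?
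\medskip

It is not, once the ideal on the world sheet side is chosen correctly. Let $\Fra(\cc)$ be the bicategory of \emph{all} symmetric Frobenius algebras in $\cc$ and their dualizable bimodules. Theorem \ref{thm:frob} gives:

\begin{thmI}
Let $\cc$ be an abelian pivotal category, $\ci$ any ideal of $\cc$, and $\gen\ci$ the ideal that $\ci$ generates in $\Fra(\cc)$. There is a canonical equivalence
\begin{equation}
\dSN_{\Fra(\cc),\gen\ci}\,\simeq\,\dSN_{\cc,\ci}\,.
\end{equation}
If $\cc$ has enough projectives and $\ci$ consists of the projective objects, then $\gen\ci$ consists of the projective bimodules. If no admissibility condition is imposed, the equivalence holds precisely for those algebras that are Morita equivalent to separable symmetric Frobenius algebras.
\end{thmI}

The theorem of \cite{FSY2} is the case of $\Delta$-separable algebras and $\ci=\cc$. For the projective ideal of a finite tensor category, the right hand side describes Lyubashenko's modular functor for the Drinfeld center \cite{MSWY}. We deduce correlators, compatible with sewing, for arbitrary symmetric Frobenius algebras and defects between them. This covers the world sheets that have an incoming field on every component (Theorem \ref{thm:cor}).

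\medskip
\noindent{\bf Question 3:} Which bicategories have the same modular functor as $\cc$?
\medskip

Here no functor is given in advance. Let $\Frs(\cc)$ be the bicategory of separable symmetric Frobenius algebras in $\cc$. By Theorem \ref{thm:class}, it is the largest such bicategory:

\begin{thmI}
Let $\cc$ be a Cauchy complete pivotal category and $\cb$ a pointed pivotal bicategory. Then $\dSN_\cb\simeq\dSN_\cc$ if and only if there is a pointed pivotal functor $\cb\to\Frs(\cc)$ that induces equivalences of all Cauchy-completed hom-categories.
\end{thmI}

Hence $\dSN_\cb$ determines $\cb$ up to Morita equivalence when $\cb$ is generated by its base point. Without that hypothesis the statement is false (Theorem \ref{thm:counter}).

\medskip

Several ingredients have precedents. Gluing formulas for skein spaces go back to Walker \cite{Wa}. They are proved for pivotal bicategories without ideals in \cite{FSY1}, and for ideals in monoidal categories in \cite{MSWY,RST,BH}. Comparing two phases by inserting a bubble of one into the other is the basic idea of generalized orbifolds and condensation \cite{FFRS,CR,GJ}. For finite tensor categories, the pivotal Morita invariance of the Drinfeld center \cite{FGJS} offers, together with \cite{MSWY}, an indirect route to Morita invariance of the closed sector.

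Logarithmic correlators have been constructed by Woike \cite{Wo} for a \emph{special} symmetric Frobenius algebra in a modular category, without defects. In the purely open sector, speciality is known to be unnecessary; see \cite{Ye} and the references there. Hofer and Runkel \cite{HR} include defects, assuming a suitable three-dimensional defect TFT, which they provide in the Cardy case. The constructions of \cite{Wo,HR} also treat closed world sheets, which Theorem \ref{thm:cor} does not, and we do not compare the resulting correlators.

Section \ref{sec:sn} sets up admissible string nets for bicategories and proves the topological results we need. Sections \ref{sec:morita}, \ref{sec:frob} and \ref{sec:class} treat the three questions in turn.

\section{Admissible string nets for pivotal bicategories}\label{sec:sn}

\subsection{Ideals and string-net spaces}

The ground field $\ko$ is algebraically closed. Bicategories are small and $\ko$-linear, and coherence isomorphisms are suppressed. We write $1_a$ for identity 1-morphisms and $XY$ for the composite of $X\colon a\to b$ and $Y\colon b\to c$. Hom-categories need not be additive, and $\End(1_a)$ need not be $\ko$. A monoidal category is identified with its delooping.

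Following \cite{BD}, we describe a pivotal structure on a bicategory with left and right adjoints by its \emph{rotations}. These are natural isomorphisms
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho_{X,Y}\colon\ \Hom(XY,1_a)\iso\Hom(YX,1_b)\,,\\
\rho_{Y,X}\circ\rho_{X,Y}=\id\,,\qquad \rho_{Y,ZX}\circ\rho_{X,YZ}=\rho_{XY,Z}\,.
\end{gathered}
\end{equation}
They identify the two adjoints of $X$ with a single dual $X^\vee$. A \emph{pivotal functor} is a linear pseudofunctor that commutes with rotations, and hence with the graphical calculus. It is \emph{pointed} if it preserves the distinguished objects.

For a class $\cs$ of objects of a linear category, we write $X\prec\cs$ if $\id_X$ is a finite sum of morphisms that factor through members of $\cs$. This relation is transitive and is preserved by linear functors. A functor $F$ is \emph{dominant} if $X\prec\mathrm{im}\,F$ for every object $X$ of its target. It is a \emph{Cauchy equivalence} if it is dominant and fully faithful, that is, if it induces an equivalence of Cauchy completions. Restriction along a Cauchy equivalence changes neither coends nor presheaf categories.

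For a class $\cs$ of 1-morphisms of $\cb$, put
\begin{equation}
\gen\cs:=\big\{X\ \big|\ X\prec\{UPV\mid P\in\cs\}\big\}\,,
\end{equation}
where $U$ and $V$ run over all 1-morphisms for which $UPV$ is parallel to $X$. An \emph{ideal} is a class $\cj$ with $\gen\cj=\cj$. Its members in $\cb(a,b)$ form a full subcategory $\cj(a,b)$. Ideals are closed under duals, because $X^\vee$ is a retract of $X^\vee XX^\vee$.

Let $\surf$ be a compact oriented surface. A \emph{graph} on $\surf$ has its regions, edges and vertices colored by objects, 1-morphisms and 2-morphisms of $\cb$. It restricts to a \emph{datum} $b$ on $\partial\surf$, which consists of marked points colored by 1-morphisms and segments colored by objects. A \emph{null relation} in a closed disk $D$ in the interior of $\surf$ is a linear combination of graphs that are transverse to $\partial D$, agree outside $D$, and whose evaluations in $D$ add up to zero. The space $\sn_\cb(\surf;b)$ is spanned by the graphs with boundary datum $b$, modulo null relations \cite{FSY1}. For a disk, evaluation identifies it with a space of 2-morphisms. We suppress collars, germs of edges at the boundary and the smoothing of corners; see \cite{RST} for these matters.

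The \emph{label} of a point on an edge, or of a marked point, is its color. The label of a point in a region or segment of color $a$ is $1_a$. A \emph{$\cj$-point} is a point whose label lies in $\cj$.

\begin{defn}
A graph or datum is \emph{admissible} if every component of the underlying manifold contains a $\cj$-point. A null relation in $D$ is admissible if every component of $\surf$ contains a $\cj$-point outside $D$. The space $\sn_{\cb,\cj}(\surf;b)$ is spanned by the admissible graphs with boundary datum $b$, modulo admissible null relations.
\end{defn}

This extends the admissible skein modules of \cite{CGP} to bicategories. Disjoint unions of surfaces give tensor products. If $\cj=\cb$, or if $b$ has a $\cj$-point on every component of $\surf$, then all graphs and relations are admissible, and so $\sn_{\cb,\cj}(\surf;b)=\sn_\cb(\surf;b)$.

Isotopic admissible graphs have the same class. To see this, follow two distinct $\cj$-points in each component, and break the isotopy into moves supported in disks that are too small to contain both. Each move is then an admissible null relation.

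The \emph{cylinder category} $\sn_\cb(\ell)$ of a one-manifold $\ell$, with prescribed colors at its end points, has data on $\ell$ as objects. Its morphism spaces $\Hom_\ell(c,c')$ consist of string nets on $\ell\times[0,1]$. We write $\sn_{\cb,\cj}(\ell)$ for the full subcategory of admissible data. For an interval with end colors $s$ and $t$, merging the marked points gives equivalences
\begin{equation}\label{eq:interval}
\sn_\cb(\ell)\simeq\cb(s,t)\qquad\text{and}\qquad\sn_{\cb,\cj}(\ell)\simeq\cj(s,t)\,.
\end{equation}

\subsection{Cutting surfaces}

A \emph{cut} $N$ in $\surf$ is a circle in the interior, or a properly embedded arc with unmarked end points. We write $\surf_N$ for the surface cut open along $N$. The next lemma is the usual gluing formula \cite{Wa,FSY1}. We recall its proof because we need arcs with arbitrary end colors.

\begin{lem}\label{lem:cut}
Sewing induces an isomorphism
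\begin{equation}\label{eq:cut}
\int^{c\in\sn_\cb(N)}\sn_\cb(\surf_N;b,c,c)\iso\sn_\cb(\surf;b)\,.
\end{equation}
\end{lem}

\begin{proof}
Fix a bicollar of $N$. Given a graph, cut it along a parallel copy $N'$ of $N$ in the bicollar that is transverse to the graph, and identify $\surf_{N'}$ with $\surf_N$. This gives an element of the coend. It does not depend on $N'$, because the part of the graph between two parallel copies is a morphism of $\sn_\cb(N)$.

A null relation in a sufficiently small disk misses some $N'$ and is therefore respected. Hence the element is invariant under isotopy. Since every null relation is isotopic to one in a small disk, we obtain a map on $\sn_\cb(\surf;b)$. It is inverse to sewing by construction.
\end{proof}

For monoidal categories, statements similar to the following are proved in \cite{RST}.

\begin{lem}\label{lem:collar}
Let $\surf$ be connected.
\\
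(1) Let $\ell\subset\partial\surf$ be an interval or a circle, and $b$ a datum on the rest of $\partial\surf$ that has a $\cj$-point. For every $x\in\sn_\cb(\ell)$, sewing induces an isomorphism
\begin{equation}\label{eq:collar}
\int^{c\in\sn_{\cb,\cj}(\ell)}\sn_\cb(\surf;b,c)\otimes\Hom_\ell(c,x)\iso\sn_\cb(\surf;b,x)\,.
\end{equation}
(2) If the datum $b$ in \eqref{eq:cut} has a $\cj$-point, then the coend there may be restricted to $\sn_{\cb,\cj}(N)$.
\end{lem}

\begin{proof}
(1) Cut $\surf$ along arcs disjoint from $\ell$ until it becomes $\ell\times[0,1]$, that is, a disk or an annulus. If $\ell$ is a circle, this is possible because $\surf$ has another boundary component. Whatever data are put on the arcs, the end opposite to $\ell$ carries a datum $w$ that contains a $\cj$-point of $b$. By Lemma \ref{lem:cut}, the functor $\sn_\cb(\surf;b,-)$ is thus an iterated colimit of functors $\Hom_\ell(w,-)$ with $w$ admissible. For these functors the analogue of \eqref{eq:collar} is the co-Yoneda lemma, and both sides of \eqref{eq:collar} commute with colimits.

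(2) Put $H(x,y):=\sn_\cb(\surf_N;b,x,y)$. One of the two copies of $N$ lies in the same component of $\surf_N$ as a $\cj$-point of $b$. After reversing the orientation of $N$ if necessary, it belongs to the covariant variable $y$. By (1) and the co-Yoneda lemma,
\[
\int^{x}H(x,x)\,\cong\int^{x}\!\!\int^{c}H(x,c)\otimes\Hom_N(c,x)\,\cong\int^{c}H(c,c)\,,
\]
where $x$ runs over all data and $c$ over the admissible ones.
\end{proof}

\subsection{Admissible string nets as a colimit over windows}

Let $\cs$ be an indexed family of 1-morphisms with $\gen\cs=\cj$, and let $N\subset\surf$ be a cut or the empty set. A \emph{window} is a closed disk in the interior of $\surf\setminus N$, together with an oriented chord colored by a member of the family $\cs$. A graph \emph{contains} the window if its restriction to the disk is this chord.

For a non-empty finite set $W$ of disjoint windows, let $\surf_W$ be the complement of their interiors, and let $b_W$ be the datum given by $b$ and the ends of the chords. For $W\subset W'$, filling in the windows of $W'\setminus W$ gives a linear map $\sn_\cb(\surf_{W'};b_{W'})\to\sn_\cb(\surf_W;b_W)$.

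\begin{prop}\label{prop:windows}
Let $\surf$ be non-empty. Assume that $\surf$ is connected, or that $b$ has a $\cj$-point on every component of $\surf$. Then filling in all windows gives an isomorphism
\begin{equation}\label{eq:windows}
\colim_W\ \sn_\cb(\surf_W;b_W)\iso\sn_{\cb,\cj}(\surf;b)\,.
\end{equation}
\end{prop}

\begin{proof}
The map is well defined, because a null relation in $\surf_W$ leaves the chords untouched. We construct an inverse $\Psi$. If a graph $\grph$ contains the windows $W$, let $[\grph]_W$ be the class in the colimit of its restriction to $\surf_W$. This class does not change when $W$ is replaced by a non-empty subset.

An \emph{opening} of an admissible graph $\grph$ is an admissible null relation $\grph-\sum_i\grph_i$ in a disk $E$, together with windows $w_i$ in the interior of $E$ such that $\grph_i$ contains $w_i$. Openings exist in arbitrarily small disks around any interior $\cj$-point. Indeed, the label $X$ of the point satisfies $\id_X=\sum_ig_i\circ f_i$ with $f_i\colon X\to U_iP_iV_i$ and $P_i\in\cs$. Draw $g_i\circ f_i$ with two vertices joined by three edges, and put a window on the middle edge, away from $N$. We set
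\begin{equation}
\Psi(\grph):=\sum_i\,[\grph_i]_{\{w_i\}}\,.
\end{equation}

We claim that this does not depend on the opening. Consider first two openings $(\grph_i,w_i)$ and $(\grph'_j,w'_j)$ in disjoint disks $E$ and $E'$. Let $\grph_{ij}$ be the graph obtained by making both replacements. Then $\grph_i-\sum_j\grph_{ij}$ is a null relation in $\surf_{\{w_i\}}$, and therefore
\[
\sum_i[\grph_i]_{\{w_i\}}=\sum_{i,j}[\grph_{ij}]_{\{w_i\}}=\sum_{i,j}[\grph_{ij}]_{\{w_i,w'_j\}}\,.
\]
The right hand side is symmetric in the two openings, so they give the same value.

For arbitrary $E$ and $E'$, choose interior $\cj$-points $p\notin E$ and $p'\notin E'$ of $\grph$. We may take $p\neq p'$, since $\cj$-points are never isolated. Choose openings in small disks $E_p$ and $E_{p'}$ around them. Consecutive disks in the sequence $E,E_p,E_{p'},E'$ are disjoint, which proves the claim.

Now let $\sum_r\lambda_r\grph^r$ be an admissible null relation in a disk $D$. Open all the graphs $\grph^r$ in the same way near a $\cj$-point outside $D$. For each $i$, the sum $\sum_r\lambda_r\grph^r_i$ is a null relation in $\surf_{\{w_i\}}$. Hence $\Psi$ descends to $\sn_{\cb,\cj}(\surf;b)$.

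Filling in the windows of $\Psi(\grph)$ returns the class of $\grph$, because an opening is an admissible relation. Conversely, suppose that $\grph$ contains the windows $W$, and let $w\in W$. The trivial relation $\grph-\grph$ in a disk slightly larger than $w$ is an opening. Thus $\Psi(\grph)=[\grph]_{\{w\}}=[\grph]_W$.
\end{proof}

\begin{cor}\label{cor:excision}
For every cut $N$ and every datum $b$, sewing induces an isomorphism
\begin{equation}\label{eq:excision}
\int^{c\in\sn_{\cb,\cj}(N)}\sn_{\cb,\cj}(\surf_N;b,c,c)\iso\sn_{\cb,\cj}(\surf;b)\,.
\end{equation}
\end{cor}

\begin{proof}
We may assume that $\surf$ is connected. By Lemma \ref{lem:collar}(2), the statement holds for each pair $(\surf_W,b_W)$ with windows disjoint from $N$. Take the colimit over $W$, which commutes with the coend. Proposition \ref{prop:windows} identifies the result with \eqref{eq:excision}. It applies to $\surf_N$ because each component of $\surf_N$ contains a copy of $N$, which carries an admissible datum.
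\end{proof}

\subsection{The modular functor}

Let $\cb$ be pointed, and color all free boundaries and all end points by $*$. Let $\SN_{\cb,\cj}(\ell)$ be the Cauchy completion of $\sn_{\cb,\cj}(\ell)$. The string-net spaces of a bordism $\surf$ from $\ell$ to $\ell'$ extend to a profunctor between these completions. By Corollary \ref{cor:excision}, sewing of bordisms corresponds to composition of profunctors.

Embeddings act by coloring the complement of the image by $*$. If $1_*\notin\cj$, we allow only embeddings that are surjective on connected components, so that admissibility is preserved. As in \cite[Thm.\,5.1]{FSY2}, these data form a symmetric monoidal\footnote{Tensor products of Cauchy complete categories are understood to be Cauchy-completed.} double functor $\dSN_{\cb,\cj}$. For $\cj=\cb$ it is the double functor $\dSN_\cb$ of \cite{FSY2}.

We write $F\colon(\ca,\ci)\to(\cb,\cj)$ for a pivotal functor with $F(\ci)\subset\cj$. Applying $F$ to all colors gives maps $F_*$ of string-net spaces and of cylinder categories, which commute with sewing and disjoint unions. If $F$ is pointed, they also commute with all embeddings that act on both sides. We then have a monoidal vertical transformation
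\begin{equation}\label{eq:Fstar}
F_*:\quad\dSN_{\ca,\ci}\Longrightarrow\dSN_{\cb,\cj}\,.
\end{equation}

A vertical transformation is a \emph{vertical equivalence} if its components at one-manifolds are equivalences of categories and its components at bordisms are isomorphisms. A monoidal vertical equivalence yields a monoidal pseudonatural equivalence of the underlying bicategorical modular functors \cite[Thm.\,5.10]{FSY2}. We use the symbol $\simeq$ for double functors that are joined by a zigzag of monoidal vertical equivalences.

\section{Morita functors as equivalences of modular functors}\label{sec:morita}

\begin{defn}
A pivotal functor $F\colon(\ca,\ci)\to(\cb,\cj)$ is a \emph{Morita functor} if
\begin{itemize}
\item[(M1)] $F\colon\ci(a,a')\to\cj(Fa,Fa')$ is a Cauchy equivalence for all $a,a'\in\ca$, and
\item[(M2)] $\cj=\gen{F(\ci)}$.
\end{itemize}
When no ideals are mentioned, we mean $\ci=\ca$ and $\cj=\cb$.
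\end{defn}

\subsection{Morita functors are invertible on string-net spaces}

\begin{prop}\label{prop:spaces}
Let $F$ satisfy (M1), and let $a$ be a datum on $\partial\surf$ colored by $\ca$. The map
\begin{equation}\label{eq:spaces}
F_*:\quad\sn_{\ca,\ci}(\surf;a)\longrightarrow\sn_{\cb,\cj}(\surf;Fa)
\end{equation}
is bijective if $a$ has an $\ci$-point on every component of $\surf$. If $F$ also satisfies (M2), it is bijective for all $\surf$ and $a$.
\end{prop}

\begin{proof}
We may assume that $\surf$ is connected. Suppose first that $a$ has an $\ci$-point. We use downward induction on the Euler characteristic.

If $\surf$ is a disk, \eqref{eq:spaces} is the map $\Hom(1_s,X)\to\Hom(1_{Fs},FX)$ for some $X\in\ci(s,s)$. Since $X$ is a retract of $XX^\vee X$, this map is a retract of the one that $F$ induces on
\[
\Hom(1_s,XX^\vee X)\cong\Hom(X^\vee,X^\vee X)\,.
\]
The latter is a morphism space of $\ci(s,s)$, on which $F$ is bijective by (M1).

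If $\surf$ is not a disk, choose a non-separating arc $N$, with end colors $s$ and $t$. By Corollary \ref{cor:excision} and \eqref{eq:interval}, the map \eqref{eq:spaces} is the composite
\[
\begin{aligned}
\int^{X\in\ci(s,t)}\sn_\ca(\surf_N;a,X,X)
&\longrightarrow\int^{X\in\ci(s,t)}\sn_\cb(\surf_N;Fa,FX,FX)\\
&\longrightarrow\int^{Y\in\cj(Fs,Ft)}\sn_\cb(\surf_N;Fa,Y,Y)\,.
\end{aligned}
\]
The first arrow is bijective by induction, and the second by (M1).

Now assume (M2), and let $a$ be arbitrary. Apply Proposition \ref{prop:windows} to $(\ca,\ci)$ with the family $(P)_{P\in\ci}$, and to $(\cb,\cj)$ with the family $(FP)_{P\in\ci}$, which generates $\cj$. The two colimits have the same index poset. Thus \eqref{eq:spaces} is the colimit of the maps
\[
\sn_\ca(\surf_W;a_W)\longrightarrow\sn_\cb(\surf_W;Fa_W)\,.
\]
Each $\surf_W$ is connected and each $a_W$ has an $\ci$-point, so these maps are bijective by the first part.
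\end{proof}

\subsection{The circle category detects generation}

\begin{prop}\label{prop:circle}
If $F_*\colon\sn_{\ca,\ci}(\mathbb S^1)\to\sn_{\cb,\cj}(\mathbb S^1)$ is dominant, then (M2) holds. If $F$ is a Morita functor, then this functor is dominant.
\end{prop}

\begin{proof}
Assume dominance, and let $X\in\cj$. Let $c$ be the boundary datum of a disk crossed by a single edge of color $X$. The identity of $c$ is a sum of morphisms that factor through data $Fc_i$, where each $c_i$ has an $\ci$-point. Attach this expression to the disk. It presents $\id_X$ as a linear combination of evaluations of graphs, each of which contains a point with label $FP$ for some $P\in\ci$.

Draw such a graph as a string diagram from $X$ to $X$, and cut it along a transverse horizontal line through that point. This factors its evaluation through a 1-morphism $U\,F(P)\,V$ or $U\,F(P^\vee)\,V$. Hence $X\in\gen{F(\ci)}$.

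For the second statement, write $(Y)$ for the datum on $\mathbb S^1$ with a single marked point of color $Y$. Every admissible datum is isomorphic to some $(Y)$ with $Y\in\cj$. By (M2), we have $(Y)\prec\{(U\,F(P)\,V)\mid P\in\ci\}$. Carrying $U$ around the circle gives an isomorphism
\[
(U\,F(P)\,V)\cong(F(P)\,VU)\,.
\]
Here $F(P)\,VU\in\cj(Fa,Fa)$, where $a$ is the source of $P$. By (M1), $F(P)\,VU\prec F(\ci(a,a))$. Dominance follows by transitivity.
\end{proof}

Combining the two propositions gives the answer to Question 1.

\begin{thm}\label{thm:morita}
For a pivotal functor $F\colon(\ca,\ci)\to(\cb,\cj)$, the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is a Morita functor.
\item[(b)] $F_*$ is bijective on all admissible string-net spaces, and is a Cauchy equivalence on all admissible cylinder categories, with arbitrary objects of $\ca$ as end colors.
\end{itemize}
If $F$ is pointed, these conditions imply:
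\begin{itemize}
\item[(c)] The transformation \eqref{eq:Fstar} is a monoidal vertical equivalence.
\end{itemize}
Conversely, (c) always implies (M2). It implies (a) if $\ca$ has a single object. It also implies (a) if $\ci=\ca$, $\cj=\cb$, and all spaces of 2-morphisms of $\cb$ are finite-dimensional.
\end{thm}

\begin{proof}
Assume (a). Proposition \ref{prop:spaces} gives bijectivity, and in particular full faithfulness on cylinder categories. Dominance holds for intervals by (M1) and \eqref{eq:interval}, and for circles by Proposition \ref{prop:circle}. It passes to disjoint unions. This proves (b), which contains (c) as a special case.

Each of (b) and (c) implies (M2), by Proposition \ref{prop:circle}. By \eqref{eq:interval}, (b) implies (M1), while (c) implies (M1) for $a=a'=*$. Only the last sentence of the theorem remains.

Under its hypotheses, (c) for the disk, viewed as a bordism from $\emptyset$ to $\mathbb S^1$, shows that $F$ is fully faithful on hom-categories. Next take the annulus with unmarked boundary circles of colors $a$ and $a'$. By (c) and Lemma \ref{lem:cut}, the map
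\begin{equation}\label{eq:HH}
\int^{X\in\ca(a,a')}\End(X)\longrightarrow\int^{Y\in\mathcal Y}\End(Y)
\end{equation}
is bijective, where $\mathcal Y$ is the Cauchy completion of $\cb(Fa,Fa')$. The category $\mathcal Y$ is Krull--Schmidt. For an indecomposable $Z\in\mathcal Y$, consider the functor
\[
S_Z:=\Hom(Z,-)/\mathrm{rad}(Z,-)\,.
\]
The dimension of $S_Z(Y)$ is the multiplicity of $Z$ in $Y$. Hence $f\mapsto\mathrm{tr}\,S_Z(f)$ is a non-zero functional on the target of \eqref{eq:HH}. It cannot vanish on the image, so $Z$ is a summand of some $FX$. This proves (M1).
\end{proof}

\begin{cor}\label{cor:base}
Let $\cb$ be a pointed pivotal bicategory, $\ci$ an ideal of $\cc:=\cb(*,*)$, and $\cj\supset\ci$ an ideal of $\cb$. The inclusion $\imath\colon\cc\to\cb$ induces a monoidal vertical equivalence $\dSN_{\cc,\ci}\Rightarrow\dSN_{\cb,\cj}$ if and only if $\cj=\gen\ci$.
\end{cor}

\begin{proof}
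The stated condition is (M2). It implies (M1), because $\gen\ci(*,*)=\ci$.
\end{proof}

\section{Universal correlators without separability}\label{sec:frob}

\subsection{Bicategories of symmetric Frobenius algebras}

Let $\cc$ be a Cauchy complete pivotal category. An algebra in $\cc$ is \emph{separable} if its multiplication has some bimodule section; $\Delta$-separability demands that the comultiplication be such a section. Tensor products over separable algebras exist as images of idempotents. If $\cc$ is abelian, tensor products exist over all algebras.

Let $\Frs(\cc)$ be the bicategory of separable symmetric Frobenius algebras and their bimodules. For abelian $\cc$, let $\Fra(\cc)$ be the bicategory of all symmetric Frobenius algebras and of those bimodules that are \emph{dualizable}, meaning that they have both adjoints in the bicategory of bimodules. Both are pointed by the algebra $\tu$, whose endomorphism category is $\cc$.

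\begin{lem}\label{lem:piv}
The bicategories $\Frs(\cc)$ and $\Fra(\cc)$ are pivotal. Every retract of a free bimodule $A\otimes X\otimes A'$ is dualizable.
\end{lem}

\begin{proof}
The four structure morphisms of a Frobenius algebra $A$ make the bimodules ${}_AA_\tu$ and ${}_\tu A_A$ adjoint on both sides. Hence free bimodules and their retracts are dualizable. Over separable algebras every bimodule is such a retract.

Let $L$ be an $A$-$A$-bimodule. By the Frobenius property, composition with the counit $\varepsilon$ identifies left module maps $L\to A$ with morphisms $\phi\colon L\to\tu$. Since $A$ is symmetric, the module map is also right linear exactly if the two morphisms $A\otimes L\to\tu$ and $L\otimes A\to\tu$ obtained from $\phi$ are rotations of each other.

Thus bimodule maps $M\otimes_{A'}N\to A$ correspond to morphisms $\phi\colon M\otimes N\to\tu$ such that $\phi$ is $A'$-balanced and its rotation is $A$-balanced. This description is invariant under rotation. We obtain natural bijections
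\begin{equation}\label{eq:bimrot}
\Hom_{A|A}(M\otimes_{A'}N,A)\cong\Hom_{A'|A}(N,M^\vee)\cong\Hom_{A'|A'}(N\otimes_AM,A')\,,
\end{equation}
where $M^\vee$ is the dual in $\cc$ with the transposed actions. In particular, both adjoints of a dualizable $M$ are $M^\vee$, which is then dualizable as well. The composite \eqref{eq:bimrot} defines the rotation $\rho_{M,N}$. It inherits the identities \eqref{eq:rho} from $\cc$.
\end{proof}

On $\Delta$-separable algebras this is the pivotal structure of $\Fr(\cc)$ used in \cite{FSY1,FSY2}: an evaluation of bimodules, composed with $\varepsilon$, is the evaluation of $\cc$.

We also need the standard relation between separable algebras and split adjunctions; compare \cite{Mu,CR,GJ}.

\begin{lem}\label{lem:split}
Let $\cb$ be a pointed pivotal bicategory with Cauchy complete hom-categories, and let $1_b\in\gen{1_*}$. Then there is a 1-morphism $X\colon*\to b$ whose counit $e\colon X^\vee X\to1_b$ has a section. For any such $X$, the composite $A:=XX^\vee$ is a separable symmetric Frobenius algebra in $\cb(*,*)$, and $e$ induces an isomorphism $X^\vee\otimes_AX\cong1_b$.
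\end{lem}

\begin{proof}
The identity of $1_b$ is a finite sum of composites $1_b\to U_iV_i\to1_b$ with $V_i\colon*\to b$. Every 2-morphism $U_iV_i\to1_b$ factors through the counit of $V_i$. So $X:=\bigoplus_iV_i$ has a counit with a section $s$.

The two adjunctions between $X$ and $X^\vee$ make $A$ a Frobenius algebra, which is symmetric by pivotality. Its multiplication $XeX^\vee$ has the bimodule section $XsX^\vee$. Finally, put $T:=X^\vee X$. The fork $TT\rightrightarrows T\to1_b$ formed by $eT$, $Te$ and $e$ is split by $s$ and $sT$. It is thus a coequalizer, and it computes $X^\vee\otimes_AX$.
\end{proof}

\subsection{The universal correlator is an equivalence for all algebras}

\begin{thm}\label{thm:frob}
Let $\cc$ be a Cauchy complete pivotal category and $\ci$ an ideal of $\cc$. Let $\cb$ be a full sub-bicategory, containing $\tu$, of $\Frs(\cc)$ or, if $\cc$ is abelian, of $\Fra(\cc)$. Then
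\begin{equation}\label{eq:imath}
\imath_*:\quad\dSN_{\cc,\ci}\Longrightarrow\dSN_{\cb,\gen\ci}
\end{equation}
is a monoidal vertical equivalence, and $\gen\ci$ is the only ideal containing $\ci$ for which this is true. Moreover:
\\[3pt]
(1) If $\cc$ is abelian with enough projectives and $\ci$ is the ideal of projective objects, then $\gen\ci$ consists of the projective bimodules.
\\[3pt]
(2) The transformation $\imath_*\colon\dSN_\cc\Rightarrow\dSN_\cb$ is an equivalence if and only if every algebra in $\cb$ is Morita equivalent to a separable symmetric Frobenius algebra.
\end{thm}

\begin{proof}
The first assertion is Corollary \ref{cor:base}.

(1) Let $M$ be a projective $A$-$A'$-bimodule, and choose an epimorphism $P\to M$ in $\cc$ with $P$ projective. The induced epimorphism $A\otimes P\otimes A'\to M$ splits. So $M$ is dualizable and lies in $\gen\ci$. Conversely, let $U$ be a dualizable left $A$-module, $V$ a dualizable right $A'$-module, and $P$ projective. The functor
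\[
\Hom_{A|A'}(U\otimes P\otimes V,-)\cong\Hom_\cc(P,U^\vee\otimes_A-\otimes_{A'}V^\vee)
\]
is right exact. Hence all members of $\gen\ci$ are projective.

(2) By the first assertion, $\imath_*$ is an equivalence if and only if $\gen\cc=\cb$. This means that the regular bimodule $A$ lies in $\gen\cc=\gen{1_*}$ for every algebra $A$ in $\cb$. If it does, Lemma \ref{lem:split} gives a Morita equivalence between $A$ and the separable algebra $X\otimes_AX^\vee$.

Conversely, let $M$ be an invertible $S$-$A$-bimodule with $S\in\Frs(\cc)$. Since $S$ is a bimodule retract of $S\otimes S$, the bimodule $A\cong M^{-1}\otimes_SM$ is a retract of $M^{-1}\otimes M$. The two factors are dualizable as one-sided $A$-modules, being composites of dualizable bimodules. So $A\in\gen\cc$.
\end{proof}

For $\cb=\Fr(\cc)$ and $\ci=\cc$ one has $\mathbb U\mathrm{Cor}_\cc\circ\imath_*=\id$, since networks of $\tu$-lines are invisible \cite[Sect.\,3]{FSY2}. Thus Theorem \ref{thm:frob} contains \cite[Thm.\,5.11]{FSY2}. In general, we take the pseudonatural inverse of \eqref{eq:imath} as the universal correlator.

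\begin{example}
Let $\ko=\mathbb C$, and let $\mathfrak h$ be a two-dimensional, purely odd, abelian Lie superalgebra. Let $\cc$ be the finite symmetric tensor category of finite-dimensional $\mathfrak h$-supermodules, with its canonical pivotal structure. The exterior algebra $A=\Lambda\mathfrak h^*$, on which $\mathfrak h$ acts by contraction, is a commutative algebra in $\cc$. The Berezin integral makes it a symmetric Frobenius algebra.

The $A$-modules in $\cc$ are the supermodules over the Clifford algebra of $\mathfrak h\oplus\mathfrak h^*$, so they are all projective. Hence every member of $\gen\cc(A,A)$ is a retract of a free bimodule. If the regular bimodule were such a retract, $A$ would be separable. This is impossible, as $A\otimes A$ is a local ring.

So $A$ is not Morita equivalent to any object of $\Frs(\cc)$. For this $\cc$, the map $\dSN_\cc\Rightarrow\dSN_{\Fra(\cc)}$ is not an equivalence, whereas its analogue for the projective ideals is.
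\end{example}

\subsection{Correlators with defects in logarithmic theories}

Let $\cb$ be any pointed pivotal bicategory, $\ci$ an ideal of $\cc=\cb(*,*)$, and $\cj=\gen\ci$. We regard graphs colored by $\cb$ as world sheets. Their boundary data are often not admissible; a bulk field, for instance, corresponds to an unmarked circle. We now treat such data as well.

Let $Z(\ell)$ be the category of linear presheaves on $\sn_{\cc,\ci}(\ell)$. A bordism $\surf$ from $\ell$ to $\ell'$ gives the functor
\begin{equation}
Z(\surf)\colon\ Z(\ell')\to Z(\ell)\,,\qquad z\mapsto\int^{c'\in\sn_{\cc,\ci}(\ell')}\sn_{\cc,\ci}(\surf;-,c')\otimes z(c')\,.
\end{equation}
Corollary \ref{cor:excision} identifies $Z(\surf\cup\surf')$ with $Z(\surf)\circ Z(\surf')$. To an arbitrary datum $b\in\sn_\cb(\ell)$ we assign the \emph{field object}
\begin{equation}
\df(b):=\Hom_\ell(\imath\,-,b)\ \in Z(\ell)\,.
\end{equation}

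\begin{thm}\label{thm:cor}
For every bordism $\surf$ from $\ell$ to $\ell'$ all of whose components meet $\ell$, and for all data $b$ and $b'$, there is a canonical linear map
\begin{equation}\label{eq:cor}
\Cor:\quad\sn_\cb(\surf;b,b')\longrightarrow\Hom_{Z(\ell)}\big(\df(b),\,Z(\surf)\,\df(b')\big)\,.
\end{equation}
These maps commute with diffeomorphisms and disjoint unions, preserve identities, and satisfy the sewing constraint
\begin{equation}\label{eq:sew}
\Cor(\grph\cup\grph')=Z(\surf)\big(\Cor(\grph')\big)\circ\Cor(\grph)\,.
\end{equation}
If $b$ is admissible, then \eqref{eq:cor} is bijective.
\end{thm}

\begin{proof}
For $c\in\sn_{\cc,\ci}(\ell)$, sewing gives isomorphisms
\begin{equation}\label{eq:ZF}
\big(Z(\surf)\,\df(b')\big)(c)\cong\int^{c'\in\sn_{\cb,\cj}(\ell')}\sn_\cb(\surf;\imath c,c')\otimes\Hom_{\ell'}(c',b')\cong\sn_\cb(\surf;\imath c,b')\,.
\end{equation}
The first holds by Corollary \ref{cor:base}. The second is Lemma \ref{lem:collar}(1), applied to one component of $\ell'$ at a time; note that $\imath c$ has a $\cj$-point on every component of $\surf$.

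Using \eqref{eq:ZF}, define $\Cor(\grph)$ by $x\mapsto x\cup\grph$ for $x\in\Hom_\ell(\imath c,b)$. This prescription is natural in $c$. It commutes with diffeomorphisms and disjoint unions and preserves identities, because sewing does. Both sides of \eqref{eq:sew} send $x$ to $x\cup\grph\cup\grph'$.

Finally, restriction identifies presheaves on $\sn_{\cb,\cj}(\ell)$ with $Z(\ell)$, by Corollary \ref{cor:base}. For admissible $b$, the map \eqref{eq:cor} is then the Yoneda isomorphism.
\end{proof}

Suppose now that $\cc$ is a pivotal finite tensor category, $\ci$ its projective ideal and $\cb=\Fra(\cc)$. Requiring every edge to be projective does not change the admissible spaces of $\cc$ \cite[Prop.\,4.16]{RST}. By the main theorem of \cite{MSWY}, the finite-dimensional presheaves in $Z(\mathbb S^1)$ therefore form the Drinfeld center of $\cc$, and the closed sector is the corresponding Lyubashenko modular functor. By Corollary \ref{cor:excision}, the bulk field object of an algebra $A$ takes the finite-dimensional value
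\[
\int^{M}\Hom_\cc(P,M\otimes_AM^\vee)
\]
on the datum $(P)$, where $M$ runs over the projective right $A$-modules.

Bijectivity of \eqref{eq:cor} says that, for admissible incoming fields, correlators span the conformal blocks and obey only the local relations of defects. This is the logarithmic counterpart of the conclusions in \cite[Sect.\,3.3]{FSY2}.

Admissibility of $b$ cannot be omitted here. For the annulus with unmarked boundary of color $\tu$, the target of \eqref{eq:cor} is finite-dimensional. Its domain is infinite-dimensional whenever $\cc$ has infinitely many indecomposables, as the functionals $\mathrm{tr}\,S_Z$ from the proof of Theorem \ref{thm:morita} show.

\section{The modular functor as a Morita invariant}\label{sec:class}

In this section no admissibility conditions are imposed. We call a pointed pivotal bicategory $\cb$ \emph{connected} if $\gen{1_*}=\cb$. Two pointed pivotal bicategories are \emph{Morita equivalent} if they admit pointed Morita functors to a common one. By Theorem \ref{thm:morita}, they then have equivalent modular functors. We now examine the converse.

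\subsection{Bicategories with a prescribed modular functor}

\begin{thm}\label{thm:class}
Let $\cb$ be a pointed pivotal bicategory and $\cc$ a Cauchy complete pivotal category. The following are equivalent:
\begin{itemize}
\item[(a)] $\dSN_\cb\simeq\dSN_\cc$.
\item[(b)] $\cb$ is connected, and the Cauchy completion of $\cb(*,*)$ is equivalent to $\cc$ as a pivotal category.
\item[(c)] There is a pointed pivotal functor $\cb\to\Frs(\cc)$ that is a Cauchy equivalence on all hom-categories.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\,\Rightarrow\,$(b). We recover both pieces of information from $\dSN_\cb$, by constructions that monoidal vertical equivalences preserve. The second construction is modeled on the classification of open theories in \cite{MW}.

The category $\SN_\cb(\mathbb I)$ of an interval is the Cauchy completion of $\cb(*,*)$. An embedding $\mathbb I\to\mathbb S^1$ induces a functor $\SN_\cb(\mathbb I)\to\SN_\cb(\mathbb S^1)$. Up to isomorphism, the data on $\mathbb S^1$ that come from $\mathbb I$ are exactly those colored by $\cb(*,*)$. By Proposition \ref{prop:circle}, this functor is thus dominant if and only if $\cb$ is connected.

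The disk with $n\geq0$ incoming intervals and one outgoing interval has the spaces $\Hom(X_1\cdots X_n,Y)$, and sewing of such disks is composition. This multicategory determines the monoidal structure of $\SN_\cb(\mathbb I)$.

Let $H(X_1,\dots,X_n)$ be the space of the disk with $n$ incoming intervals and no outgoing one. Sewing with the identity of $X_1\cdots X_n$ identifies $H(X_1\cdots X_n)$ with $H(X_1,\dots,X_n)$. For $n=0$, the embedding of the empty surface into this disk singles out an element $v\in H(1_*)$, namely the empty graph. The map $f\mapsto f^*v$ is the usual identification $\Hom(X,1_*)\cong H(X)$. Under these identifications, the half turn of the disk with $n=2$ acts as $\rho_{X_1,X_2}$. So the pivotal structure is determined as well.

(b)$\,\Rightarrow\,$(c). We may assume that the hom-categories of $\cb$ are Cauchy complete and that $\cc=\cb(*,*)$. For each object $b$, choose $X_b\colon*\to b$ as in Lemma \ref{lem:split}, with $X_*=1_*$. For $Y\colon b\to b'$ put
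\[
R(b):=X_bX_b^\vee\qquad\text{and}\qquad R(Y):=X_bYX_{b'}^\vee\,,
\]
and define $R$ on 2-morphisms by whiskering. Then $R(1_b)$ is the regular bimodule. By Lemma \ref{lem:split}, the counit of $X_{b'}$ induces isomorphisms $R(Y)\otimes_{R(b')}R(Y')\cong R(YY')$, which are associative by the interchange law. Hence $R$ is a pointed pseudofunctor to $\Frs(\cc)$. By the same lemma, it has the quasi-inverse
\[
M\longmapsto X_b^\vee\otimes_{R(b)}M\otimes_{R(b')}X_{b'}
\]
on hom-categories.

For $f\colon YY'\to1_b$, consider the morphism $X_bYX_{b'}^\vee X_{b'}Y'X_b^\vee\to\tu$ that corresponds to $R(f)$ as in the proof of Lemma \ref{lem:piv}. Its diagram is the vertex $f$, with an $X_{b'}$-arc in one of the two adjacent regions and an $X_b$-arc in the other. This description commutes with rotation, so $R$ is pivotal.

(c)$\,\Rightarrow\,$(a). The bicategory $\Frs(\cc)$ is connected, since a separable algebra $A$ is a bimodule retract of $A\otimes A$. Thus both the given functor and $\imath\colon\cc\to\Frs(\cc)$ are pointed Morita functors. Now apply Theorem \ref{thm:morita}.
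\end{proof}

\begin{cor}\label{cor:complete}
Let $\cb$ and $\cb'$ be pointed pivotal bicategories, with $\cb$ connected. Then $\dSN_\cb\simeq\dSN_{\cb'}$ if and only if $\cb$ and $\cb'$ are Morita equivalent.
\end{cor}

\begin{proof}
Let $\cc$ be the Cauchy completion of $\cb(*,*)$. If the two modular functors are equivalent, both are equivalent to $\dSN_\cc$. By Theorem \ref{thm:class}, both bicategories then admit pointed Morita functors to $\Frs(\cc)$. The converse is Theorem \ref{thm:morita}.
\end{proof}

\subsection{Connectedness cannot be dropped}

Sanford and Snyder \cite{SS} found Galois-twisted fusion categories, over fields that are not algebraically closed, which have trivial center without being Morita trivial. We adapt their idea to modular functors over $\ko=\mathbb C$.

Let $G\cong\mathbb Z^3$ be a subgroup of $(\mathbb C,+)$, acting on $K:=\mathbb C(t)$ by translations. For a normalized 3-cocycle $\omega$ on $G$ with values in $\mathbb C^\times$, define a $\mathbb C$-linear monoidal category $\cc_\omega$ as follows. Its objects are the elements $g\in G$, with $\End(g)=K$ and no other non-zero morphisms. The tensor product is
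\[
g\otimes g':=g+g'\,,\qquad f\otimes f':=f(t)\,f'(t+g)\quad\text{for }f\in\End(g),\ f'\in\End(g')\,,
\]
and the associator is $\omega$. We use the pivotal structure in which all objects have dimension $1$. Let $\cb_\omega$ be the disjoint union of $\cc_\omega$ with a base point $*$ whose only 1-morphism is $1_*$, with $\End(1_*)=\mathbb C$.

\begin{thm}\label{thm:counter}
We have $\dSN_{\cb_\omega}\simeq\dSN_{\cb_1}$ for every $\omega$. If the class of $\omega$ in $H^3(G,\mathbb C^\times)\cong\mathbb C^\times$ has infinite order, then $\cb_\omega$ and $\cb_1$ are not Morita equivalent.
\end{thm}

\begin{proof}
\emph{The modular functors.} Components of color $*$, which include all components with free boundary, do not involve $\omega$. So we consider only those colored by $\cc_\omega$.

Summing the signed colors of the edges crossed by a loop defines the \emph{holonomy} $H_1(\surf)\to G$ of a graph $\grph$. Suppose that some loop has holonomy $g\neq0$. Insert an isolated vertex of color $t$ and carry it around the loop. This gives $t\,\grph=(t\pm g)\,\grph$, so that $\grph=0$. In particular, a datum on a circle is a zero object if its colors have non-zero sum. Otherwise it is isomorphic to the unmarked datum. It therefore suffices to describe the spaces for unmarked data, together with sewing and diffeomorphisms, without reference to $\omega$.

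Let $\mc(\surf)$ be spanned by the isotopy classes of disjoint unions of oriented $G$-colored loops and isolated $K$-colored vertices, modulo the following relations, which hold in every $\cc_\omega$:
\begin{itemize}\setlength\itemsep{0pt}
\item Vertices are linear in their color, multiply within a region, and cross a $g$-loop at the cost of a translation by $g$. A vertex of color $1$ can be erased.
\item Reversing a loop negates its color. Loops of color $0$, and loops bounding an empty disk, can be erased.
\item Two parallel loops can be fused, adding their colors.
\item Two neighboring antiparallel strands of equal color can be reconnected by a saddle move.
\end{itemize}
The resulting map $\mc(\surf)\to\sn_{\cc_\omega}(\surf)$ commutes with sewing, diffeomorphisms and disjoint unions. We show that it is bijective.

Let $\surf$ be connected, with $n\geq1$ boundary circles. As above, generators with non-trivial holonomy vanish in $\mc(\surf)$. For any other generator, the colors are the differences of a $G$-valued height function on the regions, normalized to be $0$ at the first boundary circle. Collect all vertices into one, next to that circle. In each region, create a small disk of height $0$, and enlarge it by saddle moves until it fills the region up to a collar. Each original loop is now flanked by two new ones, and the three fuse to a loop of color $0$. What remains is one vertex, and one loop along each of the other $n-1$ boundary circles. These normal forms give a surjection $K\otimes\mathbb C[G^{n-1}]\to\mc(\surf)$.

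On the other hand, cut $\surf$ along $r$ arcs into a disk. By Lemma \ref{lem:cut}, $\sn_{\cc_\omega}(\surf)$ is a direct sum of quotients of $K$, indexed by the colorings of the arcs, that is, by $G^r=H^1(\surf,\partial\surf;G)$. The coend relation for an arc equates multiplication by $f\in K$ with multiplication by the translate of $f$ by the holonomy of the dual loop. A summand is therefore $K$ if its holonomy is trivial, and $0$ otherwise. The colorings with trivial holonomy form the image of $H^0(\partial\surf;G)$, which is $G^{n-1}$. Each of them comes from exactly one normal form with vertex color $1$, and this normal form evaluates to an invertible morphism. Hence the composite
\[
K\otimes\mathbb C[G^{n-1}]\longrightarrow\mc(\surf)\longrightarrow\sn_{\cc_\omega}(\surf)
\]
is bijective, and so is the second map.

For closed connected $\surf$, apply Proposition \ref{prop:windows} with chords colored by the monoidal unit, which may be erased. The map $\colim_W\mc(\surf_W)\to\mc(\surf)$ is surjective, and its composite with $\mc(\surf)\to\sn_{\cc_\omega}(\surf)$ is bijective. Again the second map is bijective. This proves the first assertion.

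\medskip
\emph{The Morita classes.} Suppose that there are pointed Morita functors $\cb_1\to\cb\leftarrow\cb_\omega$. We may take the hom-categories of $\cb$ to be Cauchy complete. Let $x$ and $y$ be the images of the objects of $\cb_1$ and $\cb_\omega$ other than $*$. By (M1), the categories $\cb(x,x)$ and $\cb(y,y)$ are semisimple, with the elements of $G$ as simple objects, and $\cb(*,y)=0$. So (M2) for the first functor forces $\cb(x,y)\neq0$.

The category $\cb(x,y)$ is linear over $K=\End(1_y)$, and its morphism spaces $\Hom(X,X')\cong\Hom(1_y,X^\vee X')$ are finite-dimensional over $K$. It is thus Krull--Schmidt. Choose an indecomposable $X$ in it. The counit $X^\vee X\to1_y$ is non-zero, and hence split. For $g\in G$, the indecomposable $Xg$ is therefore a summand of $(XgX^\vee)X$, which is a sum of indecomposables $hX$ with $h\in G$. We obtain isomorphisms
\[
\phi_g\colon\ \sigma(g)X\iso Xg\,.
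\]
The elements $h$ with $hX\cong X$ form a subgroup of $G$. It is finite, since each such $h$ is a summand of $XX^\vee$, and hence it is trivial. So $\sigma(g)$ is unique and $\sigma$ is a homomorphism. Define automorphisms $u(g,g')$ of $X(g+g')$ by
\begin{equation}\label{eq:u}
(\phi_g\,g')\circ(\sigma(g)\,\phi_{g'})=u(g,g')\circ\phi_{g+g'}\,.
\end{equation}

For an automorphism $u$ of an object $Y\in\cb(x,y)$, take the $K$-determinant of left multiplication by $u$ on $\End(Y)$. Let $\delta(u)\in\mathbb C^\times$ be the leading coefficient of this rational function at $t=\infty$. Then $\delta$ is multiplicative and invariant under conjugation by isomorphisms. It is also invariant under whiskering with elements of $G$ on either side, because translations preserve leading coefficients.

Now use \eqref{eq:u} in the two possible ways to compare the composite of $\phi_g$, $\phi_{g'}$ and $\phi_{g''}$ with $\phi_{g+g'+g''}$. The two results differ by the associators, which are $1$ at $x$ and $\omega$ at $y$. Applying $\delta$, and writing $\beta:=\delta\circ u$ and $m:=\dim_K\End(X)\geq1$, we get
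\[
\beta(g,g')\,\beta(g+g',g'')=\omega(g,g',g'')^{\pm m}\,\beta(g',g'')\,\beta(g,g'+g'')\,.
\]
Thus $\omega^m$ is a coboundary, and the class of $\omega$ has finite order.
\end{proof}

\begin{rem}
The spaces of 2-morphisms of $\cb_\omega$ are infinite-dimensional over $\mathbb C$. We leave open whether Corollary \ref{cor:complete} holds without connectedness when all these spaces are finite-dimensional. For equivalences induced by a pivotal functor, the answer in that case is affirmative by Theorem \ref{thm:morita}.
\end{rem}

\begin{thebibliography}{MSWY}

\bibitem[BD]{BD} M.~Boyarchenko and V.~Drinfeld, \emph{A duality formalism in the spirit of Grothendieck and Verdier}, Quantum Topology 4 (2013) 447--489.

\bibitem[BH]{BH} J.~Brown and B.~Ha\"ioun, \emph{Skein categories in non-semisimple settings}, arXiv:2406.08956.

\bibitem[CR]{CR} N.~Carqueville and I.~Runkel, \emph{Orbifold completion of defect bicategories}, Quantum Topology 7 (2016) 203--279.

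\bibitem[CGP]{CGP} F.~Costantino, N.~Geer and B.~Patureau-Mirand, \emph{Admissible skein modules}, arXiv:2302.04493.

\bibitem[FFRS]{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{Defect lines, dualities, and generalised orbifolds}, arXiv:0909.5013.

\bibitem[FGJS]{FGJS} J.~Fuchs, C.~Galindo, D.~Jaklitsch and C.~Schweigert, \emph{Spherical Morita contexts and relative Serre functors}, arXiv:2207.07031.

\bibitem[FSY1]{FSY1} J.~Fuchs, C.~Schweigert and Y.~Yang, \emph{String-net models for pivotal bicategories}, Theory and Appl.\ Cat.\ 44 (2025), no.\ 17, arXiv:2302.01468.

\bibitem[FSY2]{FSY2} J.~Fuchs, C.~Schweigert and Y.~Yang, \emph{Modular functors and CFT correlators via double categories}, arXiv preprint, May 2026.

\bibitem[GJ]{GJ} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem[HR]{HR} A.~Hofer and I.~Runkel, \emph{Non-semisimple CFT/TFT correspondence I: General setup}, arXiv:2511.21231.

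\bibitem[M\"u]{Mu} M.~M\"uger, \emph{From subfactors to categories and topology I}, J.\ Pure Appl.\ Alg.\ 180 (2003) 81--157.

\bibitem[MSWY]{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike and Y.~Yang, \emph{The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets}, arXiv:2312.14010.

\bibitem[MW]{MW} L.~M\"uller and L.~Woike, \emph{Categorified open topological field theories}, arXiv:2406.11605.

\bibitem[RST]{RST} I.~Runkel, C.~Schweigert and Y.\,H.~Tham, \emph{Excision for spaces of admissible skeins}, arXiv:2407.09302.

\bibitem[SS]{SS} S.~Sanford and N.~Snyder, \emph{Invertible fusion categories}, arXiv:2407.02597.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{Relative Serre functor for comodule algebras}, arXiv:1904.00376.

\bibitem[Wa]{Wa} K.~Walker, \emph{TQFTs}, notes (2006), \url{http://canyon23.net/math/tc.pdf}.

\bibitem[Wo]{Wo} L.~Woike, \emph{The construction of correlators in finite rigid logarithmic conformal field theory}, arXiv:2507.22841.

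\bibitem[Ye]{Ye} D.~Yeral, \emph{Open modular functors from non-finite tensor categories}, arXiv:2602.03519.

\end{thebibliography}

\end{document}
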